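\documentclass[a4paper,12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\operatorname{PG}}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title{Relational colourings and the existence of Ramsey schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Synopsis}

A Ramsey scheme is an edge colouring of a complete graph in which no triangle is monochromatic, while every other coloured triangle occurs on every edge that could carry it. Maddux asked in 1982 whether Ramsey schemes exist for every number $n$ of colours. Computer searches have found them for $n\le 2000$, except for $n=8$ and $n=13$. It was not known whether they exist for infinitely many $n$.

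We construct a Ramsey scheme with $n$ colours for every $n\ge 1940$, on at most $(4n)^{8/3}$ points. Together with the known cases, this answers the question affirmatively for every $n$ other than $8$ and $13$. These two values are not decided here.

The approach has a parallel in the theory of relational symplectic groupoids, where structure maps are replaced by relations. We let the colouring be a relation, so that an edge may have several colours, and treat single-valuedness as a separate problem. This is done twice: for a family of stars, and for a family of elliptic quadrics.

\tableofcontents

\chapter{Introduction}

\section{Conventions and notations}
\begin{itemize}
\item All sets and vector spaces are finite.
\item $X^{(2)}$ is the set of two-element subsets of $X$, called edges, and $K_N$ is the complete graph on $N$ points.
\item We write $\nrightarrow$ for relations, $\circ$ for their composition and $\triangle$ for the diagonal.
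\item The weight of a vector over $\F_2$, or of a function with values in $\F_2$, is its number of nonzero entries.
\item $\PG(3,q)$ is the projective space of $\F_q^4$, and $[v]$ is the point spanned by $v\neq0$.
\end{itemize}

\section{Motivation}

A \emph{Ramsey scheme with $n$ colours} on a set $X$ is a partition of $X^2\setminus\triangle$ into nonempty symmetric relations $R_1,\dots,R_n$ such that
\begin{equation}\label{scheme}
R_c\circ R_c=X^2\setminus R_c,\qquad R_c\circ R_d=X^2\setminus\triangle\quad(c\ne d).
\end{equation}
It is a representation of the \emph{Ramsey relation algebra} with $n$ diversity atoms, in which only the monochromatic triangles are forbidden. Maddux \cite[Problem 2.7]{Maddux} raised the following question.
\begin{itemize}
\item Is there a Ramsey scheme with $n$ colours for every $n$?
\end{itemize}
Ramsey's theorem bounds $|X|$ in terms of $n$. So one cannot supply the missing triangles by adding points indefinitely, as one does for many other relation algebras.

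Comer \cite{Comer} found schemes for $n\le5$ by colouring the differences in a finite field by the cosets of a multiplicative subgroup. Computer searches with this method reached $n=120$ (Kowalski \cite{Kowalski}), $n=400$ (Alm and Manske \cite{AM}) and $n=2000$ (Alm \cite{Alm}), each time with the exceptions $8$ and $13$. Erd\H os, Szemer\'edi and Trotter proposed a construction for all large $n$ in the 1980s, but it did not produce all the required triangles. Alm, Andrews and Levet \cite{AAL} recount this history and record that existence for infinitely many $n$ is open.

Our approach resembles an idea of Contreras \cite{Contreras}; see also the work of Heunen, Contreras and Cattaneo \cite{HCC}. Not every Poisson manifold is integrated by a symplectic groupoid. But if the groupoid axioms are written for relations, and the unit law is only required up to an equivalence relation, then a solution always exists. Passing between this solution and an ordinary groupoid becomes a second problem.

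The same division of the problem works for Ramsey schemes. If an edge may carry several colours, then solutions are easy to find for every $n$. We obtain single-valued colourings from multi-valued ones in two ways. In the first, we pass to a larger set whose quotient is the multi-valued colouring. In the second, we require the absence of monochromatic triangles only up to collinearity in an affine space, and repair the colouring along each line. The first construction supplies the colourings of lines that the second needs. This strategy parallels that of \cite{Contreras}, but uses none of its theorems.

Several tools have earlier sources. Ebert \cite{Ebert} partitioned $\PG(3,q)$ into elliptic quadrics, and for two quadrics of one such partition Lemma \ref{count} gives the uniform cyclotomic numbers of Baumert, Mills and Ward \cite{BMW}. Placing independent random graphs on the lines of a geometry with few triangles is a technique of Dudek and R\"odl \cite{DR}. It was used with several edge-disjoint geometries by Fox, Grinshpun, Liebenau, Person and Szab\'o \cite{FGLPS}, and more recently by Mattheus and Verstraete \cite{MV}. Maximal triangle-free graphs in which a small set of vertices provides the common neighbours appear in the work of F\"uredi and Seress \cite{FS}. The additional difficulty here is that $n$ maximal triangle-free graphs must partition the edges exactly.

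\section{Summary of the main results}

Call an edge colouring \emph{saturated} if each colour class is a maximal triangle-free graph on the whole vertex set. This is the first condition in \eqref{scheme}.

\begin{enumerate}
\item \textbf{Theorem \ref{fibres}.} \emph{Suppose that $F_1,\dots,F_m$ are vector spaces over $\F_2$, with $m\ge3$, and that their nonzero vectors are partitioned into affine subspaces in a compatible way. Then the complete graphs on $\sum_b|F_b|$ and on $1+\sum_b|F_b|$ points have saturated colourings with $m$ colours.}

Saturated colourings need not satisfy the second condition in \eqref{scheme}. The next result produces it.

\item \textbf{Theorem \ref{amplify}.} \emph{Let $q\ge128$ be a prime power and let $(m+1)^2\le q$. If $K_q$ has saturated colourings with $m$ and with $m+1$ colours, then there is a Ramsey scheme with $n$ colours on $q^4$ points whenever $m(q+1)\le n\le(m+1)(q+1)$.}

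The intervals obtained in this way cover all integers from $1940$ on.

\item \textbf{Theorem \ref{main}.} \emph{For every $n\ge1940$ there is a Ramsey scheme with $n$ colours on at most $(4n)^{8/3}$ points.}

\item \textbf{Corollary \ref{all}.} \emph{Ramsey schemes exist for every number of colours, except possibly $8$ and $13$.}
\end{enumerate}
The three theorems do not depend on computer calculations. The corollary uses \cite{Alm} for $n<1940$.

\section{Structure of the paper}

Chapter \ref{chrel} gives the axioms for relational colourings and the first examples. Chapter \ref{chsat} constructs saturated colourings. Chapter \ref{chmain} contains the main construction, the proof of Theorem \ref{main} and some remaining questions. The facts needed about elliptic quadrics are in Appendix \ref{quadrics}.

\chapter{Relational colourings}\label{chrel}

In this chapter we separate the conditions \eqref{scheme} into axioms that make sense for multi-valued colourings.

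\section{Definitions}

\begin{definition}
A \emph{relational colouring} of a set $X$, $|X|\ge2$, with colour set $C$ is a relation $\Lambda\colon X^{(2)}\nrightarrow C$. We write $\Lambda(x,y)\subset C$ for the set of colours of the edge $xy$. A \emph{$(c,d)$-witness} for $(x,y)$ is a point $z\notin\{x,y\}$ with $c\in\Lambda(x,z)$ and $d\in\Lambda(z,y)$.
\end{definition}

We consider the following axioms, for all $x\ne y$ in $X$ and all $c,d\in C$.
\begin{itemize}
\item \textbf{\underline{A.1}} $\Lambda(x,y)$ is nonempty.
\item \textbf{\underline{A.2}} If $c\in\Lambda(x,y)$, then $(x,y)$ has no $(c,c)$-witness.
\item \textbf{\underline{A.3}} If $c\notin\Lambda(x,y)$, then $(x,y)$ has a $(c,c)$-witness.
\item \textbf{\underline{A.4}} If $c\ne d$, then $(x,y)$ has a $(c,d)$-witness.
\item \textbf{\underline{A.5}} $\Lambda(x,y)$ has at most one element.
\end{itemize}

\begin{definition}
A \emph{relational Ramsey scheme} is a relational colouring satisfying A.1--A.4. A \emph{saturated colouring} is one satisfying A.1, A.2, A.3 and A.5.
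\end{definition}

Put $R_c=\{(x,y):x\ne y,\ c\in\Lambda(x,y)\}$. Axioms A.1 and A.5 say that the $R_c$ partition $X^2\setminus\triangle$. Axiom A.3 implies that every point lies on an edge of every colour, so $\triangle\subset R_c\circ R_c$. Hence a Ramsey scheme is the same thing as a relational colouring satisfying all five axioms.

\begin{remark}
\emph{In \cite{Contreras} a groupoid is described by a cyclically symmetric ternary relation $L$ and an involution $I$. The Ramsey algebra is given by data of this kind. Take $\mathcal G=\{1\}\sqcup C$ and $I=\mathrm{Id}$. Let $L$ consist of $(1,1,1)$, the cyclic shifts of the triples $(1,c,c)$, and the nonconstant triples in $C^3$. A Ramsey scheme is then a symmetric map $\lambda$ from the pair groupoid $X\times X$ to $\mathcal G$, with $\lambda^{-1}(1)=\triangle$, such that
\[
\{(\lambda(x,z),\lambda(z,y)):z\in X\}=\{(a,b):(a,b,\lambda(x,y))\in L\}
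\]
for all $x,y$. Dropping A.5 replaces this map by a relation.}
\end{remark}

\section{Examples}

\begin{example}
\emph{(The pentagon). The sides and the diagonals of a pentagon form a Ramsey scheme with two colours.}
\end{example}

\begin{example}
\emph{(The cube). Let $X=\F_2^C$ and $\Lambda(x,y)=\{c:x_c\ne y_c\}$. Each colour class is a complete bipartite graph, which gives A.2 and A.3. If $c\ne d$, any $z$ with $z_c\ne x_c$ and $z_d\ne y_d$ is a $(c,d)$-witness. So relational Ramsey schemes exist for every number of colours.}
\end{example}

\begin{example}\label{stars}
\emph{(Stars). Let $X=C$ and $\Lambda(b,c)=\{b,c\}$. The class of colour $b$ is the star with centre $b$. Axioms A.1--A.3 hold, and every edge has exactly two colours.}
\end{example}

The surplus colours in these examples cannot simply be deleted.

\begin{proposition}
If $\Lambda'\subset\Lambda$, where $\Lambda$ satisfies A.2 and $\Lambda'$ satisfies A.3, then $\Lambda'=\Lambda$.
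\end{proposition}
\begin{proof}
If $c\in\Lambda(x,y)\setminus\Lambda'(x,y)$, then $(x,y)$ has a $(c,c)$-witness for $\Lambda'$, and hence for $\Lambda$. This contradicts A.2.
\end{proof}

We must therefore either enlarge $X$ or start from a weaker form of A.2. The next two chapters do these two things.

\chapter{Saturated colourings}\label{chsat}

We construct saturated colourings that reduce to Example \ref{stars}. Each point of that example is replaced by a vector space over $\F_2$. The edges between two of these spaces are then divided between the two colours available for them.

\section{Flats}

\begin{definition}
Let $F$ be a vector space of dimension $r$ over $\F_2$. A \emph{flat} is a nonempty affine subspace $A\subset F$ with $0\notin A$. Its \emph{height} is the codimension of its linear span $\langle A\rangle$. A \emph{flat partition} of $F$ is a partition of $F\setminus\{0\}$ into flats.
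\end{definition}

A flat of height $e$ has $2^{r-e-1}$ elements, so $e\le r-1$. Let $\pi_A\colon F\to F/\langle A\rangle$ be the projection, and fix a linear form $\ell_A$ on $F$ which equals $1$ on $A$. Then
\begin{equation}\label{flat}
A=\{s\in F:\pi_A(s)=0,\ \ell_A(s)=1\}.
\end{equation}
In particular, the sum of two elements of $A$ is never in $A$.

For a function $\varphi\colon F\to\F_2$, put
\[
D(\varphi)=\{s\in F:\varphi(x+s)=\varphi(x)+1\text{ for all }x\in F\}.
\]
This set does not change when a constant is added to $\varphi$. If it is nonempty, then $\varphi$ vanishes on exactly half of $F$.

\begin{lemma}\label{rigid}
Let $A$ be a flat of height $e$ and let $\mu\colon F/\langle A\rangle\to\F_2$. Suppose that $e=0$, or that $e\ge2$ and $\mu$ has odd weight. Then $D(\ell_A+\mu\circ\pi_A)=A$.
\end{lemma}
\begin{proof}
By \eqref{flat}, the elements of this set that lie in $\langle A\rangle$ are exactly those of $A$. This settles the case $e=0$. Let $e\ge2$ and suppose that the set contains an element $s$ with $\sigma=\pi_A(s)\ne0$. Then $\mu(\xi)+\mu(\xi+\sigma)$ is independent of $\xi$. Summing over the $2^{e-1}$ pairs $\{\xi,\xi+\sigma\}$ shows that $\mu$ has even weight, a contradiction.
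\end{proof}

\begin{definition}
Two heights $e\le e'$ are \emph{compatible} if $e=e'=0$, or if $e\ge2$ and $e'\le2^e-2$.
\end{definition}

For instance, $2$ is compatible with itself, and any two heights between $3$ and $6$ are compatible.

\begin{lemma}\label{matrix}
If $e,e'\ge2$ are compatible, there is a $2^e\times2^{e'}$ matrix over $\F_2$ in which every row and every column has odd weight, no two rows have constant sum, and no two columns have constant sum.
\end{lemma}
\begin{proof}
We may assume $e\le e'$. Put $\kappa=2^e$ and $\kappa'=2^{e'}$, so that $4\le\kappa\le\kappa'\le2^{\kappa-2}$. Let $\mathbf 1\in\F_2^\kappa$ be the all-ones vector. Since $\kappa$ is even, the classes of vectors of odd weight form an affine subspace $W$ of $\F_2^\kappa/\langle\mathbf 1\rangle$ with $2^{\kappa-2}$ points. The unit vectors give $\kappa$ distinct points of $W$, with sum $0$.

We extend these to a set of $\kappa'$ points of $W$ with sum $0$. Recall that an affine space of dimension at least $2$ over $\F_2$ has sum $0$. If $\kappa'=2^{\kappa-2}$, take all of $W$. Otherwise $\kappa\le\kappa'\le2^{\kappa-3}$, which forces $\kappa\ge8$. Divide $W$ into $2^{\kappa-4}$ parallel affine planes. At least $2^{\kappa-4}-\kappa\ge2^{\kappa-5}\ge\kappa'/4$ of them contain no class of a unit vector. Add $(\kappa'-\kappa)/4$ of those planes.

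As columns, take the unit vectors and one representative of each added point. The columns have odd weight, and no two have constant sum. The sum of all columns is $0$ or $\mathbf 1$, and it is $\mathbf 1$ if $\kappa'=\kappa$. If it is $0$, add $\mathbf 1$ to one of the added columns. Now every row has odd weight. The matrix contains the identity matrix of size $\kappa\ge4$, so no two rows have constant sum.
\end{proof}

\section{The colouring over a family of stars}

\begin{definition}
Let $|C|=m\ge3$. A \emph{compatible system} consists of vector spaces $F_b$ over $\F_2$, for $b\in C$, called \emph{fibres}, and of a flat partition $(A_{bc})_{c\in C\setminus\{b\}}$ of each $F_b$, such that the heights of $A_{bc}$ and $A_{cb}$ are compatible for all $b\ne c$.
\end{definition}

\begin{theorem}\label{fibres}
Given a compatible system, put $X=\bigsqcup_bF_b$. Then both $X$ and $X\sqcup\{\infty\}$ have saturated colourings with $m$ colours.
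\end{theorem}

\begin{proof}
Write $\ell_{bc}$ and $\pi_{bc}$ for the maps attached to $A_{bc}$, and fix an order on $C$. For $b<c$, choose a matrix $H_{bc}$ as in Lemma \ref{matrix}, with rows indexed by $F_b/\langle A_{bc}\rangle$ and columns by $F_c/\langle A_{cb}\rangle$. If both heights are $0$, take the $1\times1$ zero matrix. For $x\in F_b$ and $y\in F_c$, set
\begin{align*}
M_{bc}(x,y)&=\ell_{bc}(x)+\ell_{cb}(y)+H_{bc}(\pi_{bc}x,\pi_{cb}y),\\
M_{cb}(y,x)&=M_{bc}(x,y)+1.
\end{align*}
For all $b\ne c$, in either order, and all $y,y'\in F_c$, we have
\begin{gather}
D\bigl(M_{bc}(\cdot,y)\bigr)=A_{bc},\label{P1}\\
M_{bc}(\cdot,y)+M_{bc}(\cdot,y')\equiv1\iff y+y'\in A_{cb}.\label{P2}
\end{gather}
The first statement is Lemma \ref{rigid}. For the second, if $\pi_{cb}y\ne\pi_{cb}y'$, then the sum on the left is nonconstant by Lemma \ref{matrix}, and $y+y'\notin A_{cb}$. Otherwise the sum is the constant $\ell_{cb}(y+y')$, and \eqref{flat} applies.

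Colour the edges of $X\sqcup\{\infty\}$ as follows.
\begin{itemize}
\item If $x\in F_b$ and $y\in F_c$ with $b\ne c$, then $xy$ has colour $b$ if $M_{bc}(x,y)=0$, and colour $c$ if $M_{cb}(y,x)=0$. Exactly one of these holds.
\item If $y\ne y'$ lie in $F_c$, then $yy'$ has the colour $b$ for which $y+y'\in A_{cb}$.
\item If $x\in F_b$, then $x\infty$ has colour $b$.
\end{itemize}
Axioms A.1 and A.5 hold. To check the other two, fix a colour $b$. For $y\in F_c$ with $c\ne b$, let
\[
N(y)=\{x\in F_b:M_{bc}(x,y)=0\}.
\]
By \eqref{P1}, this is exactly half of $F_b$. We claim that for distinct $y,y'\in X\setminus F_b$,
\begin{equation}\label{claim}
N(y)\cap N(y')=\emptyset\iff yy'\text{ has colour }b.
\end{equation}
The two sets are disjoint exactly when they are complementary, that is, when the two functions defining them have sum $1$. If $y$ and $y'$ lie in the same fibre, the claim is therefore \eqref{P2}. Suppose that they lie in different fibres $F_c$ and $F_{c'}$. Then $yy'$ has colour $c$ or $c'$. The two functions cannot have sum $1$, because \eqref{P1} would then give $A_{bc}=A_{bc'}$. This proves \eqref{claim}.

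\textbf{\underline{A.2.}} No edge inside $F_b$ has colour $b$, and the neighbours of $\infty$ in colour $b$ all lie in $F_b$. So a triangle of colour $b$ avoids $\infty$ and has at most one vertex in $F_b$. By \eqref{claim} it has none. It therefore lies in one fibre $F_c$, and gives two elements of $A_{cb}$ whose sum is in $A_{cb}$. This is impossible.

\textbf{\underline{A.3.}} There are four kinds of edges that do not have colour $b$.
\begin{enumerate}
\item Both ends lie in $X\setminus F_b$. Then \eqref{claim} gives a witness in $F_b$.
\item The ends are $x\in F_b$ and $y\in F_c$, with $M_{bc}(x,y)=1$. For any $s\in A_{cb}$, the point $y+s$ is a witness, by \eqref{P2}.
\item The ends are $x,x'\in F_b$. Since $m\ge3$, there is $c\ne b$ with $x+x'\notin A_{bc}$. By \eqref{P2} with $b$ and $c$ exchanged, some $y\in F_c$ has $M_{bc}(x,y)=M_{bc}(x',y)$. For $s\in A_{cb}$, one of $y$ and $y+s$ is then a witness.
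\item The ends are $\infty$ and $y\in X\setminus F_b$. Any point of $N(y)$ is a witness.
\end{enumerate}
All these witnesses lie in $X$. Hence the restriction of the colouring to $X$ is saturated as well.
\end{proof}

Collapsing each fibre of $X$ to a point turns this colouring into the relational colouring of Example \ref{stars}.

\section{Examples of compatible systems}

We need to vary the number of colours while keeping the number of points fixed. For this we use fibres of two consecutive dimensions.

\begin{lemma}\label{partitions}
The space $\F_2^r$ has a flat partition into exactly $m-1$ flats
\begin{enumerate}
\item[(i)] all of height at least $e$, if $0\le e<r$ and $2^{e+1}+r-e-1\le m\le2^r$;
\item[(ii)] of which $a$ have height $2$ and the others have height at least $3$, if $r\ge4$, $0\le a\le7$ and
\[
r+12-a\le m\le2^r-a(2^{r-3}-1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
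A flat with more than one element splits into two parallel flats whose height is greater by one.

For (i), start with the $2^{e+1}-1$ flats of height $e$ obtained by prescribing a nonzero value for $(x_1,\dots,x_{e+1})$. Add the flats $\{x_1=\dots=x_{i-1}=0,\ x_i=1\}$ for $e+2\le i\le r$, which have height $i-1$. This is a flat partition into $2^{e+1}+r-e-2$ flats. Splitting one flat at a time gives every larger number up to $2^r-1$.

For (ii), start from the same partition with $e=2$. Keep $a$ of its seven flats of height $2$, and split each of the other $7-a$ once. There are now $r+11-a$ flats. Go on splitting the flats that were not kept. When they have all become points, the total is $a+2^r-1-a2^{r-3}$.
\end{proof}

\begin{lemma}\label{degrees}
Let $a_1,\dots,a_m\in\{0,\dots,m-1\}$ have even sum and differ from each other by at most $1$. Then they are the degrees of a simple graph on $m$ vertices.
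\end{lemma}
\begin{proof}
Among the graphs with $\frac12\sum a_b$ edges, choose one minimizing the sum of the squares of the degrees. If $\deg v\ge\deg v'+2$, then $v$ has a neighbour $w\ne v'$ that is not adjacent to $v'$. Replacing $vw$ by $v'w$ would decrease the sum. So the degrees differ by at most $1$, and are determined up to order by their sum.
\end{proof}

\begin{proposition}\label{supply}
Let $t=2^r$, $m\le t$ and $m\le u\le2m$. Then $K_{tu}$ and $K_{tu+1}$ have saturated colourings with $m$ colours in each of the following cases.
\begin{enumerate}
\item[(A)] $r=4$, $m\ge10$ and $u$ is even.
\item[(B)] $r\in\{5,6\}$, $m\ge r+6$, and either $u<2m$ or $m$ is even.
\item[(C)] There is $e$ with $4\le e<r\le2^e-2$ and $m\ge2^{e+1}+r-e$.
\item[(D)] $t=u=16$ and $m=9$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $2m-u$ \emph{small} fibres of dimension $r$ and $u-m$ \emph{large} fibres of dimension $r+1$. They have $tu$ points in all. By Theorem \ref{fibres}, it suffices to make them into a compatible system.

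In cases (A) and (B) we use Lemma \ref{partitions}(ii), with $a_b$ flats of height $2$ in $F_b$. All other heights lie between $3$ and $6$, because the dimensions are at most $7$. Suppose that the $a_b$ differ by at most $1$ and have even sum. Since $a_b\le7<m$, Lemma \ref{degrees} gives a graph on $C$ with these degrees. Index the flats so that $A_{bc}$ has height $2$ exactly when $bc$ is an edge of this graph. The system is then compatible. It remains to choose the $a_b$.

(A) Take $a_b=16-m$ for small fibres and $a_b=17-m$ for large ones. Both lie between $0$ and $7$. The inequalities of Lemma \ref{partitions}(ii) become $m\le m\le m$ and $m\le m\le3m-19$, which hold for $m\ge10$. The sum of the $a_b$ is $u+m(15-m)$, which is even.

(B) If $m\ge r+13$, take every $a_b=0$. Otherwise put $a_0=r+12-m$, so that $0\le a_0\le6$. Take $a_b=a_0+1$ for large fibres and $a_b\in\{a_0,a_0+1\}$ for small ones. The lower bound in Lemma \ref{partitions}(ii) holds. For a fibre of dimension $s\ge r$ with $a=a_b$, we have $m\le s+13-a$. The upper bound then follows from
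\[
s+13-a\le(8-a)2^{s-3}+a\qquad(s\ge5,\ a\le7).
\]
This inequality reduces to $a\le7$ when $s=5$, and its right side grows faster in $s$ than its left side. If $u<2m$, there is a small fibre, and we use it to make $\sum a_b$ even. If $u=2m$, the sum is $m(a_0+1)$, and $m$ is even.

(C) By Lemma \ref{partitions}(i), every fibre has a flat partition into $m-1$ flats with heights between $e$ and $r$. Since $r\le2^e-2$, any indexing is compatible.

(D) There are seven fibres $F_1,\dots,F_7$ of dimension $5$ and two fibres $F_8,F_9$ of dimension $4$. Each needs eight flats. Note that any two distinct nonzero vectors form a flat.
\begin{itemize}
\item In each of $F_1,\dots,F_7$, take the complement of a hyperplane (height $0$) and a four-element flat inside that hyperplane (height $2$). Divide the remaining eleven vectors into five pairs (height $3$) and one point (height $4$).
\item In $F_8$, take the complement of a hyperplane (height $0$) and seven points (height $3$).
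\item In $F_9$, take seven pairs (height $2$) and one point (height $3$).
\end{itemize}
Use the flats of height $0$ for the pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, $\{7,8\}$, and those of height $2$ for the pairs $\{b,9\}$ with $b\le7$. All remaining flats have height $3$ or $4$ and may be indexed arbitrarily.
\end{proof}

\chapter{Affine spaces and the main construction}\label{chmain}

We now consider relational colourings in which monochromatic triangles are allowed as long as they lie on a line. We show that a Ramsey scheme can be extracted from such a colouring, and then construct examples in dimension four.

\section{Regular relational colourings}

A \emph{linear space} is a set $X$ with a family of subsets of size at least two, called lines, such that any two distinct points $x,y$ lie on exactly one line $\overline{xy}$.

\begin{definition}
A relational colouring $\Lambda$ of a linear space is \emph{regular of order $k$} if it satisfies the following axioms.
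\end{definition}
\begin{itemize}
\item \textbf{\underline{B.1}} $\Lambda(x,y)$ is nonempty and depends only on the line $\ell=\overline{xy}$. We denote it by $\Lambda(\ell)$.
\item \textbf{\underline{B.2}} If $c\in\Lambda(x,y)$, then every $(c,c)$-witness for $(x,y)$ lies on $\overline{xy}$.
\item \textbf{\underline{B.3}} If $c\ne d$, or if $c=d\notin\Lambda(x,y)$, then $(x,y)$ has at least $k$ witnesses $z_i$ of type $(c,d)$ such that all the lines $\overline{xz_i}$ and $\overline{z_iy}$ are distinct.
\end{itemize}

\begin{theorem}\label{select}
Let $\Lambda$ be regular of order $k$, with $n$ colours and with $|\Lambda(\ell)|\le\mu$ for all $\ell$. Suppose that every line $\ell$ has a saturated colouring with colour set $\Lambda(\ell)$, and that
\[
|X|^2n^2\exp(-k/\mu^2)<1.
\]
Then $\Lambda$ contains a Ramsey scheme with $n$ colours on $X$.
\end{theorem}

\begin{proof}
Fix a saturated colouring of each line $\ell$, and compose it with a uniformly random permutation of $\Lambda(\ell)$, independently for different lines. Each edge lies on one line, so this gives a colouring $\Lambda'\subset\Lambda$ satisfying A.1 and A.5.

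By B.2, a monochromatic triangle of $\Lambda'$ would lie on a line, and there it is excluded. Thus A.2 holds. If $c\in\Lambda(x,y)\setminus\Lambda'(x,y)$, then the saturated colouring of $\overline{xy}$ provides a $(c,c)$-witness.

The remaining instances of A.3, and all instances of A.4, are the quadruples $(x,y,c,d)$ occurring in B.3. Fix one of them. An edge on a line $\ell$ receives each colour of $\Lambda(\ell)$ with probability at least $1/\mu$. The lines in B.3 are distinct, so the points $z_i$ remain witnesses for $\Lambda'$ independently, each with probability at least $\mu^{-2}$. The probability that none remains is at most $\exp(-k/\mu^2)$. There are at most $|X|^2n^2$ quadruples, so with positive probability all of them keep a witness.
\end{proof}

\section{The main example: $\F_q^4$}

The purpose of this section is to prove the following statement.

\begin{theorem}\label{amplify}
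Let $q\ge128$ be a prime power and let $(m+1)^2\le q$. Suppose that $K_q$ has saturated colourings with $m$ and with $m+1$ colours. Then for every $n$ with $m(q+1)\le n\le(m+1)(q+1)$ there is a Ramsey scheme with $n$ colours on $q^4$ points.
\end{theorem}

We regard $V=\F_q^4$ as a linear space with its affine lines. Each colour will correspond to an elliptic quadric of directions. The witnesses are counted by the next lemma. For $O\subset\PG(3,q)$, put $S_O=\{s\in V\setminus\{0\}:[s]\in O\}$.

\begin{lemma}\label{count}
Let $O,O'$ be elliptic quadrics and let $v\ne0$. Let $\tau$ be the number of planes tangent to both, and let $\tau(v)$ be the number of these that contain $[v]$. The number of pairs $(s,s')\in S_O\times S_{O'}$ with $s+s'=v$ is
\[
\nu(v)=(q-1)^2+q\,\tau(v)-\tau+(q-1)\bigl(1_{S_O}(v)+1_{S_{O'}}(v)\bigr).
\]
If $O\ne O'$, or if $O=O'$ and $[v]\notin O$, then $\nu(v)\ge q^2-6q+1$.
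\end{lemma}

\begin{proof}
Fix a nontrivial additive character $\psi$ of $\F_q$, and put $\hat f(\xi)=\sum_{x\in V}f(x)\psi(\xi(x))$ for $\xi\in V^*$. For $\xi\ne0$, a point of $O$ contributes $q-1$ to the transform of $1_{S_O}$ if it lies on the plane $\ker\xi$, and $-1$ otherwise. The transform is therefore $q\,|O\cap\ker\xi|-(q^2+1)$. By Q.1 and Q.2 of the Appendix, the function $h=1_{S_O}-(q-1)1_{\{0\}}$ satisfies
\[
\hat h(\xi)=\begin{cases}q^2(q-1)&\text{if }\xi=0,\\ -q^2&\text{if $\ker\xi$ is a tangent plane of }O,\\ 0&\text{otherwise.}\end{cases}
\]
Define $h'$ in the same way from $O'$. Fourier inversion gives
\[
(h*h')(v)=q^{-4}\sum_\xi\hat h(\xi)\hat h'(\xi)\psi(-\xi(v))=(q-1)^2+q\,\tau(v)-\tau,
\]
since a common tangent plane contributes $q-1$ if it contains $[v]$, and $-1$ otherwise. On the other hand, for $v\ne0$,
\[
(h*h')(v)=\nu(v)-(q-1)\bigl(1_{S_O}(v)+1_{S_{O'}}(v)\bigr).
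\]
This proves the formula.

If $O\ne O'$, then $\tau\le4q$ by Lemma \ref{tangent}, so $\nu(v)\ge(q-1)^2-4q$. If $O=O'$ and $[v]\notin O$, then $\tau=q^2+1$ and $\tau(v)=q+1$ by Q.3, so $\nu(v)=q^2-q$.
\end{proof}

\begin{proposition}\label{regular}
Let $q\ge8$, and let $(O_c)_{c\in C}$ be distinct elliptic quadrics covering $\PG(3,q)$. Then
\[
\Lambda(x,y)=\{c\in C:[y-x]\in O_c\}
\]
is a regular relational colouring of $V$ of order $(q^2-7q)/2$.
\end{proposition}

\begin{proof}
\textbf{\underline{B.1.}} The set $\Lambda(x,y)$ depends only on the direction of $\overline{xy}$, and it is nonempty because the quadrics cover.

\textbf{\underline{B.2.}} The sides of a non-collinear triangle have three distinct directions, which lie on a line of $\PG(3,q)$. By Q.1 they cannot all belong to $O_c$.

\textbf{\underline{B.3.}} The $(c,d)$-witnesses for $(x,y)$ correspond to the pairs counted in Lemma \ref{count}, with $O=O_c$, $O'=O_d$ and $v=y-x$. So there are at least $q^2-6q+1$ of them. At most $q-2$ lie on $\overline{xy}$, which leaves more than $q^2-7q$ off that line.

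Form a bipartite graph whose two vertex classes are the lines through $x$ and the lines through $y$, omitting $\overline{xy}$ from both. Each remaining witness $z$ gives an edge joining $\overline{xz}$ to $\overline{zy}$. If $z$ ranges over a line through $x$ other than $\overline{xy}$, the directions $[y-z]$ are distinct and collinear, so at most two of them belong to $O_d$. The same holds with $x$ and $y$ exchanged. The graph therefore has maximum degree at most $2$. It is a union of paths and even cycles, and so it has a matching containing at least half of its edges. This matching gives the required witnesses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amplify}]
By Lemma \ref{layers}, there are $m+1$ partitions of $\PG(3,q)$ into $q+1$ elliptic quadrics each, with no quadric occurring twice. Take all the quadrics of the first $m$ partitions, and $n-m(q+1)$ quadrics of the last. These are $n$ distinct quadrics, and each point lies on $m$ or $m+1$ of them.

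Let $\Lambda$ be the relational colouring of Proposition \ref{regular}. Every line $\ell$ has $q$ points and $|\Lambda(\ell)|\in\{m,m+1\}$, so it has a saturated colouring with colour set $\Lambda(\ell)$. Take $\mu=m+1\le\sqrt q$ and $k=(q^2-7q)/2$. Then $n^2\le q(q+1)^2<q^4$, and
\[
|V|^2n^2\exp(-k/\mu^2)<q^{12}\exp\bigl(-(q-7)/2\bigr).
\]
The right side is less than $1$ for $q\ge128$. Indeed, $12\ln128<59<(128-7)/2$, and $(q-7)/2-12\ln q$ is increasing for $q>24$. Theorem \ref{select} now applies.
\end{proof}

\section{Ramsey schemes with a given number of colours}

\begin{theorem}\label{main}
For every $n\ge1940$ there is a Ramsey scheme with $n$ colours on at most $(4n)^{8/3}$ points.
\end{theorem}

\begin{proof}
Suppose that $q\ge128$ is a prime power, that $m_1<m_2\le\sqrt q$, and that $K_q$ has a saturated colouring with $m$ colours for every $m\in[m_1,m_2]$. Then Theorem \ref{amplify} gives a Ramsey scheme on $q^4$ points for every $n$ in the interval
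\begin{equation}\label{interval}
[\,m_1(q+1),\ m_2(q+1)\,].
\end{equation}
We cover all $n\ge1940$ by such intervals.

\medskip
\textbf{The first intervals.} In each row of the following table, $q$ is a prime or a power of $2$, and it equals $tu$ or $tu+1$. The indicated case of Proposition \ref{supply} applies to every $m\in[m_1,m_2]$, with $e=4$ in case (C). In the second row, (D) is used for $m=9$ only. Since $m_2\le\min(t,u)$, we have $m_2\le\sqrt q$.

\begin{center}
\begin{tabular}{r|rr|rr|c|rr}
$q$&$t$&$u$&$m_1$&$m_2$&case&$m_1(q+1)$&$m_2(q+1)$\\\hline
193&16&12&10&12&A&1940&2328\\
256&16&16&9&16&D, A&2313&4112\\
353&16&22&11&16&A&3894&5664\\
512&32&16&11&16&B&5643&8208\\
641&32&20&11&20&B&7062&12840\\
1024&64&16&12&16&B&12300&16400\\
1024&32&32&16&32&B&16400&32800\\
2048&64&32&16&32&B&32784&65568\\
2689&64&42&22&42&B&59180&112980\\
3329&64&52&26&52&B&86580&173160\\
4481&64&70&36&64&B&161352&286848\\
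8192&128&64&35&64&C&286755&524352\\
12289&256&48&36&48&C&442440&589920\\
16384&256&64&36&64&C&589860&1048640\\
16384&128&128&64&128&C&1048640&2097280
\end{tabular}
\end{center}
Consecutive intervals meet, so together they cover $[1940,\,2^7(2^{14}+1)]$.

\medskip
\textbf{The remaining intervals.} For $j\ge15$, put
\[
q=2^j,\qquad i=\lfloor(j-3)/2\rfloor,\qquad m_1=2^i,\qquad m_2=2^{\lfloor j/2\rfloor}.
\]
Thus $i\ge6$ and $j\le2i+4$. Given $m\in[m_1,m_2]$, let $u$ be the least power of $2$ with $u\ge m$, and let $t=2^r=q/u$. Then $m\le u<2m$ and $t\ge m_2\ge m$. Moreover $i\le r\le j-i\le i+4$. With $e=i-2$, we get
\[
4\le e<r\le i+4\le2^e-2,\qquad 2^{e+1}+r-e\le2^{i-1}+6\le m.
\]
So case (C) of Proposition \ref{supply} applies.

The left end of the interval \eqref{interval} is now $2^{\lfloor(j-1)/2\rfloor}(2^{j-1}+\frac12)$. This is less than $2^{\lfloor(j-1)/2\rfloor}(2^{j-1}+1)$, which is the right end of the interval for $j-1$, or of the last row of the table if $j=15$. Hence all larger $n$ are covered.

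\medskip
\textbf{The number of points.} In every interval used, $m_1\ge\sqrt q/4$. Therefore $n\ge q^{3/2}/4$, and $q^4\le(4n)^{8/3}$.
\end{proof}

\begin{corollary}\label{all}
For every positive integer $n\notin\{8,13\}$ there is a Ramsey scheme with $n$ colours. In particular, the Ramsey relation algebra with $n$ diversity atoms is representable on a finite set.
\end{corollary}
\begin{proof}
For $n=1$, take two points. Alm \cite{Alm} showed that Ramsey schemes exist for all $2\le n\le2000$ other than $8$ and $13$; see also \cite{AAL}. Theorem \ref{main} covers $n\ge1940$.
\end{proof}

\section{Extensions and perspectives}

We end with three questions that the construction leaves open.

\subsection{Eight and thirteen colours}
Theorem \ref{amplify} multiplies the number of colours by $q+1$, so it does not reach these two values. Deciding them would complete the answer to Maddux's question.

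\subsection{The least number of points}
Each edge of a Ramsey scheme needs $n^2-1$ different witnesses, so there are at least $n^2+1$ points. By Theorem \ref{main}, the least number of points lies between $n^2$ and a constant multiple of $n^{8/3}$. We do not know the correct exponent.

\subsection{Schemes on groups}
The relational colouring of Proposition \ref{regular} is invariant under translations, but the Ramsey scheme extracted from it need not be. Our argument does not decide whether there are Ramsey schemes invariant under a regular group action for all large $n$, or whether Comer's method succeeds for infinitely many $n$.

\appendix
\chapter{Elliptic quadrics}\label{quadrics}

This appendix recalls the standard properties of elliptic quadrics and proves the two lemmas used in Chapter \ref{chmain}. The prime power $q$ may be even or odd, and we assume $q\ge8$.

\section{Definitions and basic properties}

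A quadratic form on $\F_q^4$ with nondegenerate polar form has either $(q+1)^2$ or $q^2+1$ zeros in $\PG(3,q)$. In the second case its zero set $O$ is called an \emph{elliptic quadric}. The following facts can be found in \cite[Chapters 15 and 16]{Hirschfeld}.
\begin{itemize}
\item \textbf{\underline{Q.1}} $O$ has $q^2+1$ points, and no three are collinear.
\item \textbf{\underline{Q.2}} A plane meets $O$ either in one point, and is then called \emph{tangent}, or in a nondegenerate conic with $q+1$ points.
\item \textbf{\underline{Q.3}} A point of $O$ lies on exactly one tangent plane. Any other point lies on exactly $q+1$.
\item \textbf{\underline{Q.4}} The tangent planes form an elliptic quadric $O^*$ of the dual space, namely the image of $O$ under its polarity.
\end{itemize}

\begin{lemma}\label{tangent}
Two distinct elliptic quadrics have at most $4q$ common points and at most $4q$ common tangent planes.
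\end{lemma}
\begin{proof}
Choose $P\in O\setminus O'$, and a line through $P$ in the tangent plane of $O$ at $P$. The other $q$ planes through this line meet $O$ in conics which cover $O$. Each of these conics contains $P$, so it differs from the section of $O'$ by the same plane. Two distinct nondegenerate conics have at most four common points. Hence $|O\cap O'|\le4q$.

By Q.3, a quadric is determined by its tangent planes. So $O^*\ne O'^*$, and the first assertion applies to them by Q.4.
\end{proof}

\section{Partitions into elliptic quadrics}

\begin{lemma}\label{layers}
There are $q$ partitions of $\PG(3,q)$, each into $q+1$ elliptic quadrics, such that no quadric belongs to two of them.
\end{lemma}
\begin{proof}
We first recall the partition of \cite{Ebert}. Identify $\F_q^4$ with $\F_{q^4}$, and let $\operatorname{tr}\colon\F_{q^2}\to\F_q$ be the trace. For $\gamma\in\F_{q^2}^\times$, the quadratic form $z\mapsto\operatorname{tr}(\gamma z^{q^2+1})$ has polar form $\operatorname{Tr}_{\F_{q^4}/\F_q}(\gamma zw^{q^2})$, which is nondegenerate. Its nonzero zeros are the $z$ whose norm $z^{q^2+1}$ lies in $\gamma^{-1}(\ker\operatorname{tr}\setminus\{0\})$, a coset of $\F_q^\times$ in $\F_{q^2}^\times$. There are $(q-1)(q^2+1)$ of them, so the quadric is elliptic. The $q+1$ cosets give a partition $\mathcal P$.

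Let $g\in\mathrm{GL}_4(\F_q)$ be uniformly random, and let $O,O'$ be elliptic quadrics. The group is transitive on ordered triples of non-collinear points. By considering the images of three fixed points of $O$, we see that $gO=O'$ has probability at most
\[
\frac{(q^2+1)\,q^2\,(q^2-1)}{(q^3+q^2+q+1)(q^3+q^2+q)(q^3+q^2)}<\frac1{q^2(q+1)}.
\]
Suppose that $k\le q-1$ partitions have been chosen. The probability that $g\mathcal P$ shares a quadric with one of them is at most $k(q+1)/q^2<1$. So one more partition can be added.
\end{proof}

\end{document}
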